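\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\N}{\mathcal{N}}
\def\p{\partial}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\renewcommand{\arraystretch}{1.3}

\title[The total number of limit cycles in piecewise linear systems]
{The total number of limit cycles\\ in piecewise linear differential systems:\\ sharp bounds for all eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In 2026, Xu and Yu proved that a planar piecewise linear differential system with two zones separated by a straight line has at most three crossing limit cycles. We prove that three bounds the total number of limit cycles, with the crossing ones counted with multiplicity and the sliding and critical ones included. We also find the optimal bound for every choice of the eigenvalues of the two linear systems, both for the crossing limit cycles and for all of them. In particular, the maximum is two in the saddle-saddle and saddle-node cases. Finally, we show that three crossing limit cycles require exactly one real focus, and that a pair of matrices admits at most one triple limit cycle, up to translation and scaling.
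\end{abstract}

\section{Introduction}

This paper deals with the limit cycles of the piecewise linear differential systems
\begin{equation}\label{s1}
\dot \x =
\left\{\begin{array}{l}
A_L\x+\bb_L, \quad\textrm{if}\quad x_1< 0,\\
A_R\x+\bb_R, \quad\textrm{if}\quad x_1> 0,
\end{array}\right.
\end{equation}
where $\x=(x_1,x_2)\in\R^2$, $A_{L,R}=(a_{ij}^{L,R})_{2\times 2}$, and $\bb_{L,R}=(b_1^{L,R},b_2^{L,R})\in\R^2$. Solutions are understood in the sense of Filippov \cite{Filippov}: on the line $\Sigma=\{x_1=0\}$, the velocity belongs to the segment joining the two vector fields.

A \emph{cycle} is the simple closed curve traced by a periodic solution that is injective over one period. A \emph{limit cycle} is a cycle that is isolated among all cycles for the Hausdorff distance. Linear systems have no limit cycles, so every limit cycle meets $\Sigma$. It is \emph{crossing} if it does so only at points where the two fields cross $\Sigma$ transversally in the same direction. Its \emph{multiplicity} is then that of the corresponding fixed point of the Poincar\'e map. The remaining limit cycles contain a sliding segment or a tangency point, and we call them \emph{non-crossing}. We denote by $n_c$ the number of crossing limit cycles, counted with multiplicity, and by $n_s$ the number of non-crossing ones.

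For continuous systems, the uniqueness of the limit cycle was conjectured by Lum and Chua \cite{LumChua} in 1991 and proved by Freire et al.\ \cite{FPRT} in 1998. In the discontinuous case, Han and Zhang \cite{HanZhang} found two crossing limit cycles in 2010. Two years later, Huan and Yang \cite{HuanYang} observed three, whose existence was proved by Llibre and Ponce \cite{LlibrePonce}. The first uniform upper bound, eight, is due to Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN23}. In \cite{CFN25}, the same authors lowered it to seven in the focus-focus case, and proved that the Huan-Yang system and two other examples have exactly three crossing limit cycles. Recently, Xu and Yu \cite{XuYu} proved that no system \eqref{s1} has more than three distinct crossing limit cycles.

That theorem leaves two questions. The first one concerns the non-crossing limit cycles. Li and Chen \cite{LiChen} showed that there are at most two sliding periodic orbits, that two of them coexist with at most one crossing periodic orbit, and that one of them can coexist with two. These results do not rule out a sliding limit cycle together with three crossing ones. Our first result does.

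\begin{theorem}\label{main}
Every system \eqref{s1} satisfies $n_c+n_s\leq 3$.
\end{theorem}

\begin{corollary}
If system \eqref{s1} has three distinct crossing limit cycles, then they are hyperbolic and there is no other limit cycle of any kind. This applies to the three examples studied in \cite{CFN25}.
\end{corollary}

The second question is how the bound depends on the two linear systems. Lower bounds for the different types were given in \cite{LTT}, and all the known examples with three crossing limit cycles involve a focus. For two nodes, Chen and Liu \cite{ChenLiu} obtained the upper bound two with computer assistance. When each linear system has a saddle or a diagonalizable node, Arakaki and Panazzolo \cite{AP} proved that each single crossing limit cycle has multiplicity at most two. To our knowledge, the best bound for the number of crossing limit cycles in the saddle-saddle and saddle-node cases was three.

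Let $T_{L,R}$ and $D_{L,R}$ be the traces and the determinants of $A_{L,R}$. A matrix is \emph{of focus type} if $0<T^2<4D$. Define
\[
\begin{aligned}
\chi_1&=\begin{cases}1&\text{if $A_L$ or $A_R$ is of focus type},\\ 0&\text{otherwise},\end{cases}\\
\chi_2&=\begin{cases}1&\text{if $T_LT_R<0$ and $D_L/T_L^2\neq D_R/T_R^2$},\\ 0&\text{otherwise},\end{cases}
\end{aligned}
\]
and put
\[
\N=1+\chi_1+\chi_2\quad\text{if } (T_L,T_R)\neq(0,0),\qquad \N=0\quad\text{if } T_L=T_R=0.
\]

\begin{theorem}\label{exact}
Let $A_L$ and $A_R$ be given.
\begin{enumerate}[label=(\alph*)]
\item For all $\bb_L$ and $\bb_R$, we have $n_c\leq\N$. If $a_{12}^La_{12}^R>0$, there exist $\bb_L$ and $\bb_R$ for which system \eqref{s1} has $\N$ hyperbolic crossing limit cycles.
\item For all $\bb_L$ and $\bb_R$, we have $n_c+n_s\leq \N$, unless both matrices are of focus type and $T_LT_R>0$. In that case, $\N=2$ and $n_c+n_s\leq3$, and some system with the same traces and determinants has three limit cycles.
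\end{enumerate}
\end{theorem}

The condition $a_{12}^La_{12}^R>0$ is necessary for the existence of crossing cycles. Thus, Theorem \ref{exact} gives the exact maximum of $n_c$ for every pair of matrices, and the exact maximum of $n_c+n_s$ for every choice of their eigenvalues. It contains Theorem \ref{main} and the bounds of \cite{XuYu,ChenLiu,AP} quoted above. In particular, a system without foci has at most two limit cycles.

Our last result describes the systems with $n_c=3$. A focus of one of the linear systems is \emph{real} if it lies in the open half-plane where that system acts.

\begin{theorem}\label{three}
Assume that $n_c=3$. Then the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $T_LT_R<0$, one linear system has a real focus, and the other one has an invisible fold on $\Sigma$. The quotient $D/T^2$ is strictly larger for the first one.
\item There is a sliding segment. It is attracting if the real focus is unstable, and repelling otherwise. If the three cycles are distinct, the middle one has the stability of the real focus and the other two have the opposite stability.
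\end{enumerate}
Moreover, if $a_{12}^La_{12}^R>0$ and $\N=3$, then the parameters $(a_L,a_R,b)$ of the canonical form \eqref{cf} for which there is a triple limit cycle form exactly one open ray issuing from the origin.
\end{theorem}

In particular, systems with no real focus, or with two real foci, satisfy $n_c\leq2$.

Section \ref{sec:pre} recalls the Poincar\'e half-maps and introduces the displacement function. Section \ref{sec:comp} compares the curvatures of two half-maps at points of equal slope. This way of comparing them appears in \cite{XuYu}, and Remark \ref{credit} specifies what is already there and what is new. Theorems \ref{exact}(a) and \ref{three} are proved in Section \ref{sec:cross}, and Theorems \ref{exact}(b) and \ref{main} in Section \ref{sec:total}. No computer assistance is needed.

\section{Preliminaries}\label{sec:pre}

\subsection{Canonical form}
Until Section \ref{sec:total}, we assume that $a_{12}^La_{12}^R>0$. By \cite[Proposition 3.1]{FPT12}, a homeomorphism that preserves each closed half-plane, and is affine on it, takes the two linear systems of \eqref{s1} to
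\begin{equation}\label{cf}
\left\{\begin{array}{l}
\dot x= T_L x-y\\
\dot y= D_L x-a_L
\end{array}\right.\ \text{for } x< 0,
\qquad
\left\{\begin{array}{l}
\dot x= T_R x-y+b\\
\dot y= D_R x-a_R
\end{array}\right.\ \text{for } x> 0,
\end{equation}
where
\[
a_{L}=a_{12}^{L}b_2^{L}-a_{22}^{L}b_1^{L},\quad a_{R}=\frac{a_{12}^L}{a_{12}^R}(a_{12}^{R}b_2^{R}-a_{22}^{R}b_1^{R}),\quad b=\frac{a_{12}^L}{a_{12}^R}b_1^R-b_1^L.
\]
For fixed matrices, $(a_L,a_R,b)$ takes every value in $\R^3$. The homeomorphism preserves the signs of the normal components of the two fields on $\Sigma$. It may change the sliding motion, but our upper bounds do not depend on that motion.

Two symmetries will be used. Reversing time changes the signs of $T_L$, $T_R$, and $b$, and keeps the other parameters. The change $\x\mapsto-\x$ interchanges the two zones and keeps the sign of $b$. Both preserve $n_c$, $n_s$, $\chi_1$, and $\chi_2$.

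The crossing points form the half-lines
\[
\Sigma^+=\{(0,y):y>\max(0,b)\}\quad\text{and}\quad\Sigma^-=\{(0,y):y<\min(0,b)\}.
\]
Solutions cross $\Sigma^+$ leftwards and $\Sigma^-$ rightwards. The segment between them is attracting if $b<0$ and repelling if $b>0$.

\begin{lemma}\label{jordan}
A cycle meets each of $\Sigma^+$ and $\Sigma^-$ at most once.
\end{lemma}
\begin{proof}
As a point moves along one of these half-lines, the winding number of the cycle around it jumps by one at each intersection, always in the same direction. The winding number of a simple closed curve takes only two values.
\end{proof}

\subsection{Poincar\'e half-maps}
Consider the linear system
\begin{equation}\label{lin}
\dot x=Tx-y,\qquad \dot y=Dx-a,\qquad x\leq0.
\end{equation}
An \emph{arc} is a piece of orbit that goes from $(0,y_0)$ to $(0,y_1)$ in a time $\tau>0$ and otherwise lies in $x<0$. Necessarily, $y_0\geq0\geq y_1$. The arc is \emph{transversal} if $y_0y_1\neq0$, and \emph{tangent} otherwise. System \eqref{lin} has an invisible fold if $a>0$, and a real focus if $a<0$ and $0<T^2<4D$.

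Put $W(y)=Dy^2-aTy+a^2$ and, when $4D>T^2$, put $\omega=\sqrt{D-T^2/4}$. Let $\Phi$ solve $\ddot\Phi-T\dot\Phi+D\Phi=1$ with $\Phi(0)=\dot\Phi(0)=0$, so that $x(t)=a\Phi(t)-y_0\dot\Phi(t)$ along an arc. We use the following standard facts (see \cite{CF21,CFGN,FPT12}).

\begin{enumerate}[label=(H\arabic*)]
\item Arcs exist if, and only if, $a>0$ or $4D>T^2$. For transversal arcs, $y_0$ runs over an open interval, $y_1$ is an analytic function of $y_0$, both $W(y_0)$ and $W(y_1)$ are positive, $\sgn(y_0+y_1)=-\sgn T$, and
\begin{equation}\label{ode}
\frac{dy_1}{dy_0}=\frac{y_0W(y_1)}{y_1W(y_0)}=\frac{y_0}{y_1}e^{T\tau}<0.
\end{equation}
\item If $a=0$, then $y_1=-e^{\pi T/(2\omega)}y_0$ for all $y_0>0$. If $a\neq0$, the transversal arcs are parametrized by
\begin{equation}\label{par}
y_0=a\,\Phi(\tau)/\dot\Phi(\tau),\qquad y_1=a\,\Phi(-\tau)/\dot\Phi(-\tau).
\end{equation}
For $a>0$, the time $\tau$ runs over $(0,\infty)$ if $4D\leq T^2$, and over $(0,\pi/\omega)$ otherwise. For $a<0$, it runs over $(\pi/\omega,\hat\tau)$, with $\hat\tau\leq2\pi/\omega$.
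\item A tangent arc exists if, and only if, $a<0$ and $4D>T^2$. It is unique, and it is the limit of the transversal arcs as $\tau\to\hat\tau$. It has $y_0=0>y_1$ if $T>0$, it has $y_0>0=y_1$ if $T<0$, and it is a closed orbit of a center if $T=0$.
\end{enumerate}

We call $s=y_0-y_1$ the \emph{span} of an arc. By \eqref{ode}, the arcs are nested and are determined by their spans. The spans of the transversal arcs form an interval $(\hat s,\bar s)$. Here, $\hat s>0$ exactly when there is a real focus, and then $\hat s$ is the span of the tangent arc. The \emph{profile} of \eqref{lin} is the analytic function
\[
g(s)=-(y_0+y_1),\qquad s\in(\hat s,\bar s).
\]
We write
\[
\mu=g/s,\qquad q=g',\qquad P=s^2-g^2=-4y_0y_1 .
\]
Then $|\mu|<1$, $|q|<1$, and $\sgn g=\sgn T$. Since $(1+\mu)/(1-\mu)=-y_1/y_0$ and $(1+q)/(1-q)=-dy_1/dy_0$, equation \eqref{ode} gives
\begin{equation}\label{art}
\artanh q+\artanh\mu=T\tau/2.
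\end{equation}

Linear changes of variables and time in \eqref{lin} give three rules, where $c>0$. Replacing $T$ by $-T$ replaces $g$ by $-g$. Replacing $a$ by $ca$ replaces $g(s)$ by $cg(s/c)$. Replacing $(T,D,a)$ by $(cT,c^2D,ca)$ does not change $g$. For $T\neq0$, we put
\[
\nu=\frac{D}{T^2},\qquad
q^\infty=\begin{cases}\tanh\dfrac{\pi}{2\sqrt{4\nu-1}}&\text{if }\nu>1/4,\\ 1&\text{if }\nu\leq1/4.\end{cases}
\]

\begin{lemma}\label{profile}
The profile has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $aT=0$, then $g$ is linear. Otherwise, $DP+4a^2>0$ and
\begin{equation}\label{g2}
g''=\frac{8a^2g\,(1-q^2)}{P\,(DP+4a^2)},
\end{equation}
so that $\sgn g''=\sgn T$.
\item If $a>0$, then $g$ extends to an even analytic function near $s=0$, and
\begin{equation}\label{taylor}
g(s)=\frac{T}{6a}s^2-\frac{T(T^2+3D)}{360a^3}s^4+O(s^6).
\end{equation}
\item If $T>0$ and $a>0$, then $q$ increases from $0$ to $q^\infty$, and $\mu<q$.
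\item If $T>0$ and $a<0$, then $q$ increases from $-1$ to $q^\infty$, and $\mu>q$.
\item If $T>0$, $a\neq0$, and $\nu>1/4$, then $\bar s=\infty$ and $\mu\to q^\infty$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $aT=0$ follows from (H1) and (H2). Assume that $a\neq0$, and let $w(y)=W(y)/y$. By \eqref{ode},
\[
\frac{dy_i}{ds}=\frac{w(y_i)}{w(y_0)-w(y_1)},\qquad 0<w(y_0)-w(y_1)=\frac{s(DP+4a^2)}{P}.
\]
Differentiating $2\artanh q=\log(-w(y_1)/w(y_0))$, we get
\[
\frac{2g''}{1-q^2}=\frac{w'(y_1)-w'(y_0)}{w(y_0)-w(y_1)}.
\]
The numerator on the right equals $16a^2sg/P^2$, which proves (a).

For $a>0$, \eqref{par} shows that $s=a\tau+O(\tau^3)$ is odd in $\tau$, and that $g$ is even in $\tau$ and vanishes at $\tau=0$. Both are analytic there. The identity $q=-(w(y_0)+w(y_1))/(w(y_0)-w(y_1))$ reads
\[
sg'\,(DP+4a^2)=g\,(DP-4a^2)+2aTP.
\]
Comparing the coefficients of $s^2$ and $s^4$ gives (b).

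Now let $T>0$. If $\nu>1/4$, put $\theta=\omega\tau$ and $\xi=T\tau/2$, so that
\begin{equation}\label{ratio}
\xi/\theta=(4\nu-1)^{-1/2}.
\end{equation}
Then $D\Phi(\tau)=1-e^{\xi}(\cos\theta-\xi\sin\theta/\theta)$, and \eqref{par} becomes
\begin{equation}\label{focus}
s=\frac{2a\omega}{D}\,\frac{\cosh\xi-\cos\theta}{\sin\theta},\qquad
\mu=\frac{\sinh\xi-\xi\sin\theta/\theta}{\cosh\xi-\cos\theta}.
\end{equation}
As $\theta\to\pi$, we get $s\to\infty$ and $\mu\to q^\infty$, and also $q\to q^\infty$ by \eqref{art}. This proves (e).

If $\nu\leq1/4$, then $\Phi(\pm\tau)=\int_0^\tau e^{\pm Tt/2}S(t)\,dt$, where $S(t)=e^{-Tt/2}\dot\Phi(t)$ is odd, and is positive and increasing for $t>0$. Keeping only the integral over $[\tau/2,\tau]$ gives $\Phi(\tau)\geq\frac12e^{T\tau/4}\Phi(-\tau)$. By \eqref{ode} and \eqref{par},
\[
\frac{1+q}{1-q}=\frac{\Phi(\tau)}{\Phi(-\tau)}\to\infty\quad\text{as }\tau\to\infty.
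\]
Hence, $q\to q^\infty$ at $\bar s$ in all cases. For $a>0$, the function $g$ is strictly convex and $g(0)=g'(0)=0$, which gives (c).

For $a<0$, we have $y_0\to0$ and $y_1\to-\hat s$ as $s\to\hat s$, so $q\to-1$ by \eqref{ode}. Since $\pi<\theta<2\pi$, formula \eqref{focus} gives $\mu>\sinh\xi/(\cosh\xi+1)=\tanh(\xi/2)$. Then $q<\tanh(\xi/2)<\mu$ by \eqref{art}, which completes (d).
\end{proof}

\subsection{Displacement function}
The change $(x,y,t)\mapsto(-x,y-b,-t)$ takes the right system of \eqref{cf} to the form \eqref{lin}. Accordingly, we set
\[
(T_1,D_1,a_1)=(T_L,D_L,a_L),\qquad (T_2,D_2,a_2)=(-T_R,D_R,-a_R),
\]
and we attach the index $i\in\{1,2\}$ to the objects defined above. Notice that $\chi_2=1$ means $T_1T_2>0$ and $\nu_1\neq\nu_2$.

Let $J=(\hat s_1,\bar s_1)\cap(\hat s_2,\bar s_2)$, with $J=\emptyset$ if one side has no arcs. The \emph{displacement function} is
\[
\delta(s)=2b+g_1(s)-g_2(s),\qquad s\in J.
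\]
The endpoints of the right arc of span $s$ are those of the left arc of span $s$, shifted upwards by $\delta(s)/2$. By Lemma \ref{jordan}, the crossing cycles correspond to the zeros of $\delta$. The multiplicity of a zero is the order of contact between the graphs of the two half-maps, so it equals the multiplicity of the cycle. Orbits move outwards where $\delta>0$, so a cycle with $\delta'<0$ is stable and a cycle with $\delta'>0$ is unstable.

If $J$ is empty or $\delta$ is constant, then $n_c=0$. Otherwise, let $Z$ be the number of zeros of $\delta'$ in $J$, counted with multiplicity. Rolle's theorem gives $n_c\leq Z+1$. It also shows that
\begin{equation}\label{rolle}
\text{if $n_c=Z+1$, then $\delta'$ has no zero to the left of the first zero of $\delta$.}
\end{equation}

\section{Comparison of two half-maps}\label{sec:comp}

In this section, every system \eqref{lin} has arcs and satisfies $T>0$ and $a\neq0$. By Lemma \ref{profile}, we can take the slope $q$ as the independent variable. It runs over $Q=(0,q^\infty)$ if $a>0$, and over $Q=(-1,q^\infty)$ if $a<0$. We regard $s$, $\mu$, and
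\[
\kappa=\frac{s\,g''}{1-q^2}>0
\]
as functions of $q$. By the scaling rules, $\mu(q)$ and $\kappa(q)$ depend only on $\nu$ and $\sgn a$.

\begin{lemma}\label{system}
The functions $s$, $\mu$, and $\kappa$ satisfy
\begin{equation}\label{sys}
(1-q^2)\frac{d\log s}{dq}=\frac1\kappa,\quad
(1-q^2)\frac{d\mu}{dq}=\frac{q-\mu}{\kappa},\quad
(1-q^2)\frac{d\kappa}{dq}=F(q,\mu,\kappa),
\end{equation}
where
\[
F(q,\mu,\kappa)=1-\kappa q+\frac{q+\kappa}{\mu}-\frac{4(1-\mu q)}{1-\mu^2}.
\]
Moreover, for each $q\in Q$, the function $m\mapsto F(q,m,\kappa(q))$ is strictly decreasing on $(0,1)$.
\end{lemma}

\begin{proof}
The first two equations follow from the definitions. By \eqref{g2}, we have $\kappa=8a^2sg/(P(DP+4a^2))$. Hence,
\[
\frac{d\log\kappa}{d\log s}=1+\frac q\mu-\frac{d\log P}{d\log s}\left(2-\frac{4a^2}{DP+4a^2}\right).
\]
The third equation follows by substituting
\[
\frac{d\log P}{d\log s}=\frac{2(1-\mu q)}{1-\mu^2}\quad\text{and}\quad \frac{4a^2}{DP+4a^2}=\frac{\kappa(1-\mu^2)}{2\mu}.
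\]

We claim that $q+\kappa>0$ on $Q$. This is clear for $q\geq0$. If it failed, $q+\kappa$ would have a largest zero in $(-1,0)$, with nonnegative derivative there. But at such a zero,
\[
(1-q^2)\frac{d(q+\kappa)}{dq}=2-\frac{4(1-\mu q)}{1-\mu^2}<0,
\]
and the claim follows. Now,
\[
\frac{\p F}{\p m}(q,m,\kappa)=-\frac{q+\kappa}{m^2}+\frac{4\big(q(1+m^2)-2m\big)}{(1-m^2)^2}.
\]
For $q<0$, both terms are negative. For $0\leq q<1$, we have $q(1+m^2)-2m\leq q(1-m)^2$. So the second term is at most $4q/(1+m)^2\leq q/m^2$, and the sum is at most $-\kappa/m^2$.
\end{proof}

Consider two such systems and, on $Q_1\cap Q_2$, define $\Lambda(q)=\log s_1(q)-\log s_2(q)$. Lemma \ref{system} gives
\begin{equation}\label{Lambda}
(1-q^2)\,\Lambda'=\frac{\kappa_2-\kappa_1}{\kappa_1\kappa_2},
\end{equation}
and it also gives
\begin{equation}\label{contact}
\sgn\frac{d(\kappa_1-\kappa_2)}{dq}=\sgn(\mu_2-\mu_1)\quad\text{wherever }\kappa_1=\kappa_2 .
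\end{equation}
If $\nu_1>\max(\nu_2,1/4)$, then $q_1^\infty<q_2^\infty$. In that case, Lemma \ref{profile}(e) gives
\begin{equation}\label{infty}
\Lambda(q)\to+\infty\quad\text{as } q\to q_1^\infty .
\end{equation}

The next proposition is the main step towards Theorem \ref{exact}.

\begin{proposition}\label{same}
If $a_1a_2>0$ and $\nu_1>\nu_2$, then $\kappa_1<\kappa_2$ on $Q_1\cap Q_2$.
\end{proposition}

\begin{proof}
\emph{Case $a_1,a_2>0$.} The expansion \eqref{taylor} yields
\begin{equation}\label{small}
\mu=\frac q2+\frac{3+9\nu}{40}q^3+O(q^5),\qquad \kappa=q+\frac{2-9\nu}{5}q^3+O(q^5).
\end{equation}
Thus, $\mu_1>\mu_2$ and $\kappa_1<\kappa_2$ for small $q>0$. Suppose that there is a first $q$ at which one of these inequalities fails. They cannot both become equalities there, by uniqueness of solutions of the last two equations of \eqref{sys}.

If $\mu_1=\mu_2$ and $\kappa_1<\kappa_2$ at that point, then $d(\mu_1-\mu_2)/dq>0$ by \eqref{sys}, because $q>\mu_i$. This is impossible, since $\mu_1-\mu_2$ reaches zero from above. If $\kappa_1=\kappa_2$ and $\mu_1>\mu_2$, then $d(\kappa_1-\kappa_2)/dq<0$ by \eqref{contact}. This is impossible too, since $\kappa_1-\kappa_2$ reaches zero from below.

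\smallskip
\emph{Case $a_1,a_2<0$.} Here, $\nu_1>\nu_2>1/4$ and $Q_1\subset Q_2$. We first show that $\mu_1\neq\mu_2$ on $Q_1$. Suppose that $\mu_1(q)=\mu_2(q)=\mu$. By \eqref{art}, the two corresponding arcs have the same value $\xi>0$. By \eqref{focus}, their angles $\theta_1,\theta_2\in(\pi,2\pi)$ both solve
\begin{equation}\label{E}
E(\theta):=\mu\cos\theta-\xi\,\frac{\sin\theta}{\theta}=\mu\cosh\xi-\sinh\xi .
\end{equation}
We have $E'(\theta)=-\sin\theta\,\big(\mu-\xi j(\theta)\big)$, where
\[
j(\theta)=\frac1{\theta^2}-\frac{\cot\theta}{\theta}=\sum_{n\geq1}\frac{2}{n^2\pi^2-\theta^2}
\]
increases from $-\infty$ to $+\infty$ on $(\pi,2\pi)$. So $E$ first increases and then decreases to $E(2\pi)=\mu$. The right-hand side of \eqref{E} is smaller than $\mu$, because $\mu(\cosh\xi-1)<\sinh\xi$. Therefore, \eqref{E} has at most one solution in $(\pi,2\pi)$. Thus, $\theta_1=\theta_2$, and \eqref{ratio} gives $\nu_1=\nu_2$, a contradiction.

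As $q\to q_1^\infty$, we have $\mu_1\to q_1^\infty<\mu_2(q_1^\infty)$ by Lemma \ref{profile}(d,e). Hence, $\mu_1<\mu_2$ on $Q_1$. By \eqref{contact}, $\kappa_1-\kappa_2$ has positive derivative at each of its zeros. If it were nonnegative at some point, it would be positive to the right of that point. Then $\Lambda$ would decrease there by \eqref{Lambda}, contradicting \eqref{infty}.
\end{proof}

\begin{proposition}\label{mixed}
Assume that $a_1<0<a_2$. If $\nu_1\leq\nu_2$, then $\kappa_1>\kappa_2$ on $Q_1\cap Q_2$. If $\nu_1>\nu_2$, then $\kappa_1-\kappa_2$ has exactly one zero $q_*$ in $Q_1\cap Q_2$, and its derivative at $q_*$ is negative.
\end{proposition}

\begin{proof}
The interval $Q_1\cap Q_2$ starts at $0$. As $q\to0$, we have $\kappa_2\to0$ and $\kappa_1\to\kappa_1(0)>0$. By Lemma \ref{profile}, $\mu_2<q<\mu_1$. So, by \eqref{contact}, $\kappa_1-\kappa_2$ has negative derivative at each of its zeros, and thus it has at most one. Recall that $\nu_1>1/4$, since $a_1<0$.

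If $\nu_1>\nu_2$, then \eqref{infty} shows that $\Lambda'>0$ somewhere. By \eqref{Lambda}, the zero exists.

If $\nu_1<\nu_2$, then \eqref{infty}, with the indices interchanged, gives $\Lambda\to-\infty$ as $q\to q_2^\infty$. But $\Lambda$ would increase to the right of a zero of $\kappa_1-\kappa_2$. So there is no zero.

Finally, let $\nu_1=\nu_2$. Transversal arcs depend analytically on the parameters, so a simple zero would persist after a small increase of $D_2$. This is excluded by the previous case.
\end{proof}

\begin{remark}\label{credit}
The variables $s$ and $g$, the use of the slope as a parameter, and equivalent forms of Lemma \ref{system} and of \eqref{Lambda} appear in the work of Xu and Yu \cite{XuYu}. They show that the difference of the curvatures has at most one zero in the situations of both propositions, which gives their bound three in each of them. What is new here is that this zero never exists in Proposition \ref{same}, and that it exists exactly when $\nu_1>\nu_2$ in Proposition \ref{mixed}.
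\end{remark}

\section{Bounding the number of crossing limit cycles}\label{sec:cross}

\subsection{The upper bound}

\begin{proposition}\label{count}
Assume that $J\neq\emptyset$ and that $\delta$ is not constant.
\begin{enumerate}[label=(\alph*)]
\item If $T_1T_2\leq0$ or $a_1a_2=0$, then $Z\leq\chi_1$.
\item If $T_1T_2>0$ and $a_1a_2>0$, then $Z\leq\chi_2$.
\item If $T_1T_2>0$ and $a_1<0<a_2$, then $Z\leq2$ when $\nu_1>\nu_2$, and $Z\leq1$ otherwise. The same holds with the indices interchanged.
\end{enumerate}
In all cases, $Z\leq\chi_1+\chi_2$.
\end{proposition}

\begin{proof}
In case (a), Lemma \ref{profile}(a) shows that $\delta''$ is identically zero or never zero. So $Z\leq1$. Suppose that $\chi_1=0$. Then each side with $T_i\neq0$ has $a_i>0$ by (H1), and so $T_1T_2\leq0$. Moreover, $\sgn q_i=\sgn T_i$ for $i=1,2$, and the traces are not both zero because $\delta$ is not constant. Hence, $\delta'=q_1-q_2$ does not vanish.

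In cases (b) and (c), we can assume that $T_1,T_2>0$. The curves $q=q_1(s)$ and $q=q_2(s)$ are analytic graphs over both axes. Their intersections, counted with their orders of contact, are the zeros of $\delta'$ and also the zeros of $\Lambda$. So $Z$ is the number of zeros of $\Lambda$, counted with multiplicity.

In case (b) with $\nu_1=\nu_2$, we have $\kappa_1\equiv\kappa_2$, so $\Lambda$ is constant. It is not zero, because $\delta$ is not constant, and so $Z=0$. In the remaining cases, the bounds follow from \eqref{Lambda}, Propositions \ref{same} and \ref{mixed}, and Rolle's theorem.

For the last assertion, notice that $\chi_1=1$ in case (c).
\end{proof}

If $T_L=T_R=0$, then $\delta$ is constant. Therefore, $n_c\leq\N$ in every case.

\subsection{Proof of Theorem \ref{exact}(a)}\label{sec:sharp}
It remains to show that $\N$ is attained when $\N\geq1$. We are free to choose $a_1$, $a_2$, and $b$. The parameter $b$ adds an arbitrary constant to $\delta$. Rescaling $a_i$ moves any given slope of $g_i$ to any given span.

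\smallskip
\emph{Case $\N=1$.} Take $a_1,a_2>0$ with $T_1/a_1\neq T_2/a_2$. By \eqref{taylor}, $\delta'(s)\neq0$ for small $s$. A suitable $b$ gives a simple zero of $\delta$.

\smallskip
\emph{Case $\N=2$.} It is enough to produce a simple zero of $\delta'$, since a suitable $b$ then gives two simple zeros of $\delta$.

If $\chi_2=1$, assume that $T_1,T_2>0$, and take $a_1,a_2>0$. Rescale $a_2$ so that $\Lambda$ vanishes at some point. This zero is simple by Proposition \ref{same}.

If $\chi_1=1$, assume that $A_L$ is of focus type and $T_1>0$, and take $a_2=1$. As $s\to0$, both $q_2(s)$ and $sg_2''(s)$ tend to $0$. For each small $s$, Lemma \ref{profile}(d) allows us to choose $a_1<0$ with $q_1(s)=q_2(s)$. With this choice, $sg_1''(s)\to\kappa_1(0)>0$ as $s\to0$. Thus, $\delta'(s)=0<\delta''(s)$ if $s$ is small enough.

\smallskip
\emph{Case $\N=3$.} By the symmetries, we can assume that $T_1,T_2>0$ and $\nu_1>\nu_2$. Then $\nu_1>1/4$, since $\chi_1=1$. Take $a_1=-1$ and $a_2=\lambda>0$. We have $\Lambda=\Lambda_0-\log\lambda$, where $\Lambda_0$ does not depend on $\lambda$. By Proposition \ref{mixed}, the only critical point of $\Lambda_0$ is a nondegenerate minimum at $q_*$. Put
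\[
\lambda_*=e^{\Lambda_0(q_*)}\quad\text{and}\quad s_*=s_1(q_*).
\]

For $\lambda=\lambda_*$, the only zero of $\delta'$ is a double zero at $s_*$. Since $q_1\to-1$ at $\hat s_1$ and $q_2>0$, the function $\delta$ is strictly decreasing. Fix $\eta>0$ with $[s_*-\eta,s_*+\eta]\subset J$. For $\lambda$ slightly larger than $\lambda_*$, the function $\delta'$ has two simple zeros $s_-<s_+$, which tend to $s_*$ as $\lambda\to\lambda_*$, and it is positive between them. By continuity,
\[
\delta(s_*-\eta)>\delta(s_+)>\delta(s_-)>\delta(s_*+\eta).
\]
Choosing $b$ so that $\delta(s_-)<0<\delta(s_+)$ gives three zeros of $\delta$. They are simple, because $n_c\leq3$. \qed

\subsection{Proof of Theorem \ref{three}}
If $n_c=3$, then $Z=2$. By Proposition \ref{count}, and up to the symmetries,
\[
T_1,T_2>0,\qquad a_1<0<a_2,\qquad \nu_1>\nu_2 .
\]
This is statement (a), with an unstable real focus on the left.

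Let $s_-$ be the first zero of $\delta'$. As above, $\delta'<0$ on $(\hat s_1,s_-)$, and so $\delta(s_-)\leq0$ by \eqref{rolle}. At $s_-$, we have $\mu_1>q_1=q_2>\mu_2$. Therefore,
\[
2b=\delta(s_-)-s_-(\mu_1-\mu_2)<0,
\]
and there is an attracting sliding segment. If the three zeros of $\delta$ are distinct, they are simple and the signs of $\delta'$ at them are $-,+,-$. This proves (b).

Finally, let $\N=3$, and normalize the matrices as in Subsection \ref{sec:sharp}. By (a), a triple limit cycle requires $a_1<0<a_2$. The system is invariant under positive scalings of $(a_1,a_2,b)$, so we can take $a_1=-1$ and $a_2=\lambda$. The function $\Lambda$ has a double zero exactly when $\lambda=\lambda_*$. The double zero of $\delta'$ is then $s_*$, and exactly one value of $b$ gives $\delta(s_*)=0$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:total}

We now take the non-crossing limit cycles into account. The \emph{left} and \emph{right arcs} of a cycle are the closures of the connected components of its parts in $x_1<0$ and $x_1>0$, respectively. A cycle that meets $\Sigma$ has at least one arc. If an arc is closed, it is an orbit of a linear center and it is the whole cycle, which is then not a limit cycle. Lemmas \ref{neg} and \ref{pos} below give $n_s\leq2$, a bound obtained for sliding periodic orbits in \cite{LiChen}. We prove them in the form that we need.

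\subsection{The case $a_{12}^La_{12}^R\leq0$}

\begin{lemma}\label{neg}
If $a_{12}^La_{12}^R\leq0$, then $n_c=0$ and $n_s$ is at most the number of real foci.
\end{lemma}

\begin{proof}
If $a_{12}^L=0$, then $x_1$ satisfies a scalar autonomous equation on the left, and there are no left arcs. Otherwise, a left arc starts where $a_{12}^Lx_2+b_1^L\leq0$ and ends where $a_{12}^Lx_2+b_1^L\geq0$. So, unless it is closed, the total change of $x_2$ along it has the sign of $a_{12}^L$. In the same way, the change along a right arc has the sign of $-a_{12}^R$. After a reflection, we can assume that every arc of a limit cycle ends lower than it starts.

Let $\x(t)$ describe a limit cycle. Define $h(t)=x_2(t)$ when $\x(t)\in\Sigma$, and interpolate $h$ linearly in $t$ along each arc. Then $h$ is continuous and periodic, and it strictly decreases along each arc. Let $\min h<c<\max h$. On a time interval from a minimum of $h$ to a maximum, let $t_c$ be the last time at which $h=c$. Since $h>c$ just after $t_c$, this is neither the initial time nor an interior time of an arc. Hence, $\x(t_c)=(0,c)$ and, by injectivity, no arc starts at $(0,c)$.

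It follows that every arc starts at height $\max h$, so there is only one arc. The cycle consists of this arc and of its chord on $\Sigma$. In particular, $n_c=0$.

The linear system that contains the arc has $a_{12}\neq0$, so it can be put in the form \eqref{lin}. Suppose that the arc is transversal. Then the arcs of slightly smaller span have their endpoints on its chord, and with their own chords they form cycles that converge to the given one. So the arc of a limit cycle is tangent. By (H3), it is the unique tangent arc of a real focus.
\end{proof}

\subsection{The case $a_{12}^La_{12}^R>0$}
We use the coordinates of \eqref{cf}. Reversing time if necessary, we assume that $b\leq0$.

\begin{lemma}\label{pos}
Each non-crossing limit cycle contains the tangent arc of an unstable real focus, and each such arc lies on at most one cycle.
\end{lemma}

\begin{proof}
A left arc starts on $\Sigma^+$ or at $(0,0)$, and a right arc starts on $\Sigma^-$ or at $(0,b)$. By Lemma \ref{jordan}, a cycle has finitely many arcs. An arc that starts at a crossing point is immediately preceded by another arc. So, if all the arcs start at crossing points, the cycle is crossing. Hence, a non-crossing limit cycle contains a left arc starting at $(0,0)$ or a right arc starting at $(0,b)$. By (H3), this is the tangent arc of an unstable real focus.

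By \cite[\S10, Theorem 2]{Filippov}, solutions of \eqref{s1} are unique in forward time near any point of $\Sigma$ at which at least one of the two fields points transversally towards $\Sigma$. Here, this means $y<0$ or $y>b$. If $b<0$, it holds on all of $\Sigma$, and the arc determines the cycle. If $b=0$, it fails only at the origin, where the arc starts. A cycle passes through the origin only once per period, so again the arc determines it.
\end{proof}

The next lemma shows that a maximal family of crossing limit cycles prevents a tangent arc from closing up.

\begin{lemma}\label{escape}
Assume that the left system has an unstable real focus, that the right system does not have a stable real focus, and that $\hat s_1\geq\hat s_2$. If $n_c\geq1$ and $n_c=Z+1$, then no cycle contains the left tangent arc.
\end{lemma}

\begin{proof}
The interval $J$ is nonempty and starts at $\hat s_1$, where $q_1\to-1$. If $\hat s_2<\hat s_1$, then $q_2(\hat s_1)>-1$. If $\hat s_2=\hat s_1$, the right system has an unstable real focus, so $T_2<0$ and $q_2\to1$. In both cases, $\delta'<0$ near $\hat s_1$. By \eqref{rolle}, $\delta$ decreases up to its first zero. Therefore, its limit at $\hat s_1$ is a positive number, which we denote by $2d$.

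The left tangent arc goes from $y=0$ to $y=-\hat s_1$. So the right arc of span $\hat s_1$ goes from $y=d-\hat s_1\leq b$ to $y=d>0$. In particular, $(0,-\hat s_1)\in\Sigma^-$.

Suppose that a cycle contains the left tangent arc. It continues along a right arc that starts below $d-\hat s_1$, and therefore ends above $d$, on $\Sigma^+$. It then follows a transversal left arc, which ends below $-\hat s_1$. Thus, the cycle meets $\Sigma^-$ twice, contradicting Lemma \ref{jordan}.
\end{proof}

\subsection{Proof of Theorem \ref{exact}(b)}
If $a_{12}^La_{12}^R\leq0$, the bound follows from Lemma \ref{neg}, since $\N\geq2$ whenever there is a focus. So let $a_{12}^La_{12}^R>0$ and $b\leq0$, and let $u$ be the number of unstable real foci. By Lemma \ref{pos}, $n_s\leq u$.

If $u=0$, then $n_c+n_s=n_c\leq\N$.

If $u=1$, we can assume that the unstable real focus is on the left. Then $\N=2+\chi_2$, and only the case $n_c=\N$ needs to be considered. In that case, $Z=1+\chi_2$. A stable real focus on the right would give $T_1T_2>0$ and $a_1a_2>0$, and thus $Z\leq\chi_2$ by Proposition \ref{count}(b). So the right system has no real focus, and $\hat s_2=0$. Lemmas \ref{pos} and \ref{escape} give $n_s=0$.

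If $u=2$, we are in the exceptional case, and $\N=2$. If $n_c\leq1$, then $n_c+n_s\leq3$. If $n_c=2$, then $Z=1$, and by symmetry we can assume that $\hat s_1\geq\hat s_2$. Lemmas \ref{pos} and \ref{escape} give $n_s\leq1$.

It remains to attain three in the exceptional case. Up to time reversal, $T_L,T_R>0$. Consider system \eqref{cf} itself, with
\[
a_L=-\e,\qquad a_R=\e,\qquad b=-1.
\]
Both foci are real, and $\hat s_1$ and $\hat s_2$ are proportional to $\e$. Take $\e>0$ so small that $\hat s_1,\hat s_2<1/2$. The sliding motion on $-1\leq y\leq0$ is $\dot y=\e(1+2y)$. The left tangent arc lands at $-\hat s_1>-1/2$, and the solution slides up to $0$. The right tangent arc lands at $\hat s_2-1<-1/2$, and the solution slides down to $-1$. This gives two sliding cycles.

Moreover, $\delta<0$ near the left endpoint of $J$, since $|g_i(s)|<s$. Also, $\delta\to+\infty$ as $s\to\infty$, since $q_1$ has a positive limit and $q_2$ has a negative one. So there is a crossing cycle too. The system has no centers, $\delta$ has finitely many zeros, and the proof of Lemma \ref{pos} shows that there are no other non-crossing cycles. Thus, there are finitely many cycles, and the three that we have found are limit cycles. \qed

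\medskip
Since $\N\leq3$, Theorem \ref{main} follows from Theorem \ref{exact}(b).

\end{document}
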